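\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal decay conditions in the long-time asymptotics for the nonlocal
nonlinear Schr\"odinger equation with step-like initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

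\begin{abstract}
Rybalko and Shepelsky found the long-time asymptotics, along rays $x/t=const$, for the equation
\[
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0
\]
with initial data that equal $0$ far to the left and $A>0$ far to the right. We prove that its leading term persists for all bounded data with $q_0\in L^1(-\infty,0)$ and $q_0-A\in L^2(0,\infty)$. The convergence is in measure on the set of rays that satisfy a winding condition, and nothing is assumed about the zeros of the spectral functions. Neither Lebesgue exponent can be increased, and convergence in measure cannot be replaced by convergence along almost every ray. We also give a sharp condition for convergence along each ray, and we recover the oscillatory terms and the error estimates under a second moment condition. The proofs rest on an exact $\bar\partial$-problem whose coefficient is the initial datum itself.
\end{abstract}

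\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,&&x\in\mathbb R,\ t>0,\label{nnls}\\
&q(x,0)=q_0(x),&&x\in\mathbb R,
\end{align}
\end{subequations}
where, for some $A>0$,
\begin{equation}\label{class}
q_0\in L^\infty(\mathbb R),\qquad q_0\in L^1(-\infty,0),\qquad q_0-A\in L^2(0,\infty).
\end{equation}
The simplest such datum is the pure step $q_{0A}=A\mathbf 1_{x>0}$. We call $q_0$ a \emph{compact perturbation} if $q_0-q_{0A}$ has compact support.

Equation \eqref{nnls} is the integrable nonlocal nonlinear Schr\"odinger equation of Ablowitz and Musslimani \cite{AM}. Rybalko and Shepelsky \cite[Theorem 1]{RS} studied it for compact perturbations. They assumed that the solution exists, that (a) the spectral functions $a_1,a_2$ have no zeros except one imaginary zero of $a_1$ and possibly $k=0$, and that (b) the argument of $a_1a_2$ stays in $(-\pi,\pi)$ on the negative axis. They showed that along the ray $x=4\xi t$ the solution decays if $\xi<0$ and tends to an explicit constant $A\delta^2(\xi,0)$ if $\xi>0$, and they computed the oscillatory corrections.

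Later papers treat further zeros and winding \cite{RSf}, curves closer to the $t$-axis \cite{RSw}, oscillating backgrounds \cite{RST} and, for decaying data, continuation past blow-up \cite{RSg}. The step-like analysis in these works is carried out for compact perturbations or for analytic reflection coefficients. On the zero background, asymptotics are known for data in weighted Sobolev spaces \cite{CF,LYF}, and small solutions are global for weights $|x|^s$ with $s>1/2$ \cite{Ta}.

Here we determine how fast the datum has to approach the step. The two tails play different roles. The left tail acts on the background $A$ as the potential $2A\bar q(-x,t)$, so by time $t$ it can change $q(x,t)$ by an amount of order $t|q_0(-x)|$. For $x\sim t$ and $q_0\in L^1(-\infty,0)$ this is small only on average. The right tail mainly disperses. Our results are as follows.
\begin{itemize}
\item Under \eqref{class} alone, the leading term of \cite{RS} holds in measure with respect to $\xi$. Assumption (a) is dropped, and (b) is replaced by a weaker condition on the individual ray (Theorem \ref{th1}(i)).
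\item It holds along each such ray if, for example, $q_0-q_{0A}\in L^1$ and $q_0(x)=o(1/|x|)$ as $x\to-\infty$. Under a second moment condition, all terms and error estimates of \cite[Theorem 1]{RS} hold (Theorem \ref{th1}(ii), (iii)).
\item The exponents $1$ and $2$ in \eqref{class}, the mode of convergence and the condition $o(1/|x|)$ are all sharp (Theorem \ref{th2}).
\end{itemize}

In the class \eqref{class} the reflection coefficients are defined only almost everywhere, and there is no control of the discrete spectrum or of the singularity at $k=0$. We therefore replace the Riemann--Hilbert (RH) problem of \cite{RS} by a $\bar\partial$-problem whose coefficient at the point $k$ is $q_0(x+4t\Re k)$ times a unimodular factor. The use of $\bar\partial$-problems in steepest descent goes back to McLaughlin and Miller \cite{MM}. Cut-off potentials were used to bypass spectral singularities by Zhou \cite{Z}, and the entire solution of the Lax pair by Bilman and Miller \cite{BM}. Our treatment of the part of the datum in $|x|\le\sqrt t$ adapts \cite{RS}, which is based on the Deift--Zhou method \cite{DZ}. The main new work concerns the remaining part.

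Section 2 introduces the spectral functions for the class \eqref{class}, the $\bar\partial$-problem and the notion of solution. Section 3 contains the asymptotic analysis, the main theorem and the counterexamples.

\section{Inverse scattering transform and the $\bar\partial$-problem}

\subsection{Eigenfunctions}

We write $\tilde f(y)=\overline{f(-y)}$. The Pauli matrices are $\sigma_1,\sigma_3$, and
$\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
The $j$th column of a matrix $X$ is $X^{(j)}$, and its adjugate is $\adj X$. Put
\[
c=c(k)=\frac A{2ik},\qquad N_\pm=I+c\,\sigma_\pm .
\]
At $t=0$ the spatial equation of the Lax pair is
\begin{equation}\label{lax}
\Phi_y+ik\sigma_3\Phi=U\Phi,\qquad U=q_0(y)\sigma_+-\tilde q_0(y)\sigma_- .
\end{equation}
Let $T(y,k)$ be its solution with $T(0,k)=I$. It is entire in $k$.

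For a compact perturbation, let $\Psi_j(y,k)e^{-iky\sigma_3}$, $k\ne0$, be the solutions with $\Psi_1=N_-$ far to the left and $\Psi_2=N_+$ far to the right. As in \cite{RS}, $\det\Psi_j=1$ and
$\Psi_2(y,k)=\sigma_1\overline{\Psi_1(-y,-\bar k)}\sigma_1$. Set
\[
F_+=(\Psi_1^{(1)},\Psi_2^{(2)}),\qquad F_-=(\Psi_2^{(1)},\Psi_1^{(2)}).
\]
For general $q_0$, the \emph{truncation} $q_0^L$ equals $q_0$ on $[-L,L]$ and $q_{0A}$ elsewhere. A superscript $L$ refers to this datum.

We use the Carleson--Hunt theorem on the line \cite{C,H,KT}: if $f\in L^2(\mathbb R)$, the integrals $\int_a^bf(y)e^{2i\xi y}dy$ converge for almost every $\xi$ as $a\to-\infty$, $b\to\infty$, and their supremum over $a,b$ has $L^2(d\xi)$ norm at most $C\|f\|_2$. Call $\xi>0$ \emph{regular} if both integrals $\int_0^\infty(q_0-A)e^{\pm2i\xi y}dy$ converge. Under \eqref{class}, almost every $\xi$ is regular. Let
\[
K^\pm=\{k:\ |\Re k+\xi|\le\pm\Im k\}.
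\]

\begin{proposition}\label{p1}
Assume \eqref{class}, let $\xi$ be regular, and let $L\to\infty$.
\begin{enumerate}[(i)]
\item $|F_\pm^L(y,k)-I|\le C/|k|$ for $y\in\mathbb R$, $k\in K^\pm$, and $F^L_\pm(0,k)$ converges uniformly on $K^\pm$.
\item For each $h$, the matrices $\Psi^L_j(y,k)$ are bounded for $(-1)^jy\ge0$, $|k+\xi|\le h/L$, and $\Psi_j^L(0,k)-\Psi_j^L(0,-\xi)\to0$ uniformly for these $k$.
\item Let $|y|^\varsigma(q_0-q_{0A})\in L^1\cap L^2$ with $\varsigma\ge1$. Then $F^L_\pm(0,k)$ is uniformly Lipschitz on bounded parts of $K^\pm$ and differs from its limit by $o(L^{-\varsigma})|k|^{-1/2}$. Moreover, $|\partial_k\Psi_j^L(0,k)|\le Ce^{2L|\Im k|}$ for $|k+\xi|\le\xi/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $y\ge0$. The half-line $y\le0$ follows by the symmetry, which exchanges $\xi$ and $-\xi$. The functions
\[
Q_+=c-\int_y^\infty e^{2ik(s-y)}(q_0^L(s)-A)\,ds,\qquad
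Q_-=c+\int_0^ye^{2ik(s-y)}(q_0^L(s)-A)\,ds
\]
solve $Q_y+2ikQ=q_0^L$. Hence the substitution $\Phi=(I+Q\sigma_+)\hat\Phi$ replaces $U$ by
\[
U_Q=\tilde q_0^L\begin{pmatrix}Q&Q^2\\-1&-Q\end{pmatrix}.
\]
For $k\in K^\pm$ take $Q=Q_\pm$. On the range of integration, $e^{2i(k+\xi)(s-y)}$ has variation at most $\sqrt2$. Integration by parts against $\int_s^\infty(q_0-A)e^{-2i\xi s'}ds'$ shows that $Q$ is bounded and that, for each $y$, it converges uniformly in $k$. Also $|Q|\le C/|\Im k|$, since $q_0$ is bounded. Thus $Q=O(1/k)$, and $U_Q$ converges in $L^1(0,\infty)$ uniformly in $k$.

The two columns of $F_\pm^L$ now satisfy Volterra equations with bounded exponentials in the kernels. The column of $\Psi_2$ is integrated from $+\infty$, and that of $\Psi_1$ from $0$. The first iterates are $O(1/k)$, because the diagonal of $U_Q$ contains $Q$ and the other entries are integrated against $e^{-2|\Im k||y-s|}$. The Neumann series gives (i).

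If $|k+\xi|\le h/L$, then $e^{\pm2i(k+\xi)s}$ is bounded and has bounded variation on $[0,L]$. So $Q_+$ serves for both columns of $\Psi^L_2$. For each $y$ it has the same limit as at $k=-\xi$, and (ii) follows by dominated convergence.

For (iii) take $Q=c$. The new coefficient $U_c+(q^L_0-A)\sigma_+$ has a finite first moment, so the Neumann series may be differentiated termwise in $k$. Let $f=q_0-q_0^L$. The Volterra equation for the difference between a column and its limit has a source bounded by
$C\|f\|_1/|k|+C\min(\|f\|_1,\|f\|_2|\Im k|^{-1/2})$.
\end{proof}

\subsection{Scattering data}

For a compact perturbation the scattering matrix is
\[
\Psi_2(0,k)^{-1}\Psi_1(0,k)=\begin{pmatrix}a_1&-b^*\\b&a_2\end{pmatrix},
\qquad b^*(k)=\overline{b(-\bar k)},
\]
so $a_1=\det F_+$ and $a_2=\det F_-$. For general data, Proposition \ref{p1} defines $a_1$ on $K^+$ and $a_2$ on $K^-$ as limits. It also defines the numbers $r_1=b/a_1$ and $r_2=b^*/a_2$ at $k=-\xi$, if the denominators are nonzero.

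Call a regular $\xi$ \emph{admissible} if $a_1(-\xi+i\rho)a_2(-\xi-i\rho)\ne0$ for all $\rho\ge0$. Almost every $\xi>0$ is admissible. Indeed, $a_1$ and $a_2$ are analytic and tend to $1$ in the cones, so they have countably many nonreal zeros. The proof above works for cones of any opening, and by Privalov's uniqueness theorem the nontangential limits vanish only on a null set.

For admissible $\xi$, let $g=\ln a_1$ on the upper half of the line $\Re k=-\xi$ and $g=-\ln a_2$ on the lower half. The branches are continuous on each half and vanish at infinity. With these branches, put
\begin{equation}\label{delta}
\delta(\xi,k)=\exp\left\{\frac1{2\pi i}\int_{-\xi-i\infty}^{-\xi+i\infty}\frac{g(s)\,ds}{s-k}\right\},
\qquad
\nu=\frac{\ln a_1(-\xi)+\ln a_2(-\xi)}{2\pi}.
\end{equation}
Then $1+r_1r_2=e^{-2\pi\nu}$. We study the rays in the sets
\[
\Xi_n=\{\xi\text{ admissible}:\ |\Im\nu+n|<\tfrac12\},\qquad n=0,1.
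\]

\begin{remark}\label{rXi}
If $q_0-q_{0A}\in L^1$, then $a_1,a_2$ are continuous in their closed half-planes away from $0$ and tend to $1$ at infinity. So the sets $\Xi_n$ are open, and $\Xi_0$ contains all large $\xi$. Under assumptions (a), (b) of \cite{RS}, both halves of the contour in \eqref{delta} can be turned onto $(-\infty,-\xi)$. Then $\Xi_0=(0,\infty)$, and $\delta(\xi,0)$ and $\nu$ are the quantities $\delta(\xi,0)$ and $\nu(-\xi)$ of \cite{RS}.
\end{remark}

\subsection{The basic problem}

Fix $x>0$ and $t>0$, and define
\[
Y=Y(k)=x+4t\Re k,\qquad u=e^{4it|k|^2},\qquad u^{\sigma_3/2}=e^{2it|k|^2\sigma_3},
\qquad D=-\frac1{2t}\frac{\partial}{\partial\bar k}.
\]
A function of $y$ is regarded as a function of $k$ by putting $y=Y(k)$; then $Df=-f'$. Let $\ell_y=\{k:Y(k)=y\}$, oriented upward, and let $\|\cdot\|_{p,y}$ be the norm of $L^p(\ell_y)$. Let $\cH$ be the space with norm $\operatorname{ess\,sup}_y\|f\|_{2,y}$.

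\medskip
\noindent\textbf{Basic problem.} Given a compact perturbation, find an entire matrix $\Phi(k)$ such that
\begin{equation}\label{m}
m(k):=\Phi(k)\,T(Y(k),k)^{-1}u^{-\sigma_3/2}\in I+\cH .
\end{equation}

Since $-2t|k|^2=k(x-Y)+2k^2t$, equation \eqref{lax} and Weyl's lemma show that $\Phi$ is entire if and only if
\begin{equation}\label{dbar}
Dm=mW,\qquad W=q_0(Y)u\,\sigma_+-\tilde q_0(Y)\bar u\,\sigma_- .
\end{equation}
If $m_1,m_2$ are solutions, then $m_1\adj m_2-I$ is entire and bounded in $L^1+L^2$ on vertical lines. By the mean value property it is bounded, hence zero. So a solution is unique and has determinant $1$. When the following limits along the real axis exist, we set
\begin{equation}\label{rec}
q(x,t)=2i\lim_{k\to-\infty}km_{12}(k),\qquad
\overline{q(-x,t)}=2i\lim_{k\to+\infty}km_{21}(k).
\end{equation}

This is a reformulation of the RH problem of \cite{RS}. Indeed, suppose that $q_0$ is smooth and that \eqref{ivp} has a solution on $[0,t]$ with $q-q_0$ in the Schwartz class. Let $\Phi$ be the value at $(x,t)$ of the solution of the Lax pair that equals $I$ at $(0,0)$. It is entire. The matrix $M$ of \cite[Section 2.3]{RS} satisfies
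$M(x,t,k)=\Phi(k)M(0,0,k)e^{i(kx+2k^2t)\sigma_3}$, so
\[
m(k)=M(x,t,k)\,u^{\sigma_3/2}M(Y,0,k)^{-1}u^{-\sigma_3/2}.
\]
The expansion $M=I+M_1/k+O(k^{-2})$ is uniform in the space variable, with $2i(M_1)_{12}=q$ and $2i(M_1)_{21}=\tilde q$. This gives \eqref{m} and \eqref{rec}.

Solutions of \eqref{nnls} may blow up; the soliton in \cite{RS} does. As in \cite{RSg}, we let the inverse problem define the solution point by point. For a compact perturbation the definition is \eqref{rec}. For general data we put
\begin{equation}\label{def}
q(\pm x,t)=\lim_{L'\to\infty}q^{L'}(\pm x,t)
\end{equation}
wherever the limit exists. By a \emph{strong solution} on $[0,t]$ we mean a solution of \eqref{ivp} with $q-q_{0A}\in C([0,t];L^2)\cap L^4(0,t;L^\infty)$. Proposition \ref{p4} shows that \eqref{def} exists where we use it, and that it agrees there with the strong solution if there is one.

\subsection{The linear case}

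Define
\[
C_yf(k)=\frac1{2\pi i}\int_{\ell_y}\frac{f(s)\,ds}{s-k},\qquad \cC f=\int_{\mathbb R}C_yf\,dy .
\]
The Plemelj formula gives $D\cC f=f$, and the Plancherel theorem gives $\|C_{y'}f\|_{2,y}\le\|f\|_{2,y'}$. Let $\mathbb A$ be the Banach algebra of Fourier transforms of finite measures, viewed as functions of $\Im k$ on a vertical line. Put
\[
\cS_xf=\sup_{a<b}\left|\int_a^bf(y)e^{i(x-y)^2/4t}dy\right|,
\]
with $\cS_xf=\infty$ if the improper integral over $\mathbb R$ diverges.

\begin{proposition}\label{p2}
\begin{enumerate}[(i)]
\item For $f\in\mathbb A$,
\[
|C_y[u^{\pm1}f](k)|\le C\|f\|_{\mathbb A}\big(1+|Y(k)-y|/\sqrt t\big)^{-1}.
\]
As $k\to\pm\infty$, $-2\pi ik\,C_y[uf]$ tends to the improper integral $\int_{\ell_y}uf\,dk=O(t^{-1/2}\|f\|_{\mathbb A})$, and likewise for $\bar u$.
\item For $f=f(y)$, the function $\phi_f=\cC[fu]$ satisfies $\|\phi_f\|_\cH\le C\|f\|_2$ and $|\phi_f|\le C\cS_xf$. If $f$ has compact support, then $2i\lim_{k\to\pm\infty}k\phi_f=(e^{it\partial^2}f)(x)$. The same bounds hold for $\cC[\tilde f\bar u]$, with $\cS_{-x}f$ in place of $\cS_xf$.
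\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta=\zeta_1+i\zeta_2=\frac{Y-y}{2\sqrt t}+2i\sqrt t\,\Im k$. Then
\[
C_yu(k)=e^{i(x-y)^2/4t}\cF(\zeta),\qquad
\cF(\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-is^2}ds}{s-\zeta}.
\]
Turn the contour to $e^{3\pi i/4}\mathbb R$. The resulting Cauchy integral of a Gaussian is $O((1+|\zeta|)^{-1})$, and its derivative is $O((1+|\zeta|)^{-2})$, on each side of that line. In the two sectors swept by the contour there is an additional term $\pm e^{-i\zeta^2}$. There $|\zeta_1|\le|\zeta_2|$ and $|e^{-i\zeta^2}|=e^{-2|\zeta_1\zeta_2|}$. Hence on each horizontal line
\begin{equation}\label{var}
\sup|\cF|+\operatorname{Var}\cF\le C,\qquad
\sup_{|\zeta_1|\ge a}|\cF|+\operatorname*{Var}_{|\zeta_1|\ge a}\cF\le\frac C{a+|\zeta_2|}\quad(a\ge1).
\end{equation}
This proves the bound in (i) for $f=1$, and the limits are Fresnel integrals. Multiplying $u$ by $e^{i\tau\Im k}$ only translates it along $\ell_y$, up to a unimodular constant. So (i) follows by superposition.

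The bound for $|\phi_f|$ follows from \eqref{var} by integration by parts in $y$. The kernels $(|\zeta_1|+|\zeta_2|)^{-1}$ and $e^{-2|\zeta_1\zeta_2|}$ define bounded operators on $L^2(\mathbb R)$, which gives the bound in $\cH$. The case of $\bar u$ follows by complex conjugation.
\end{proof}

For the constant background we use $\phi_A:=c(1-u)$. It satisfies $D\phi_A=Au$ and $|\phi_A|\le C(|k|+t^{-1/2})^{-1}$.

\section{The long-time asymptotics}

Throughout this section,
\[
\xi\in\Xi_n,\qquad x=4\xi t,\qquad L=\sqrt t,\qquad \nu_n=\nu+in,\qquad |\Im\nu_n|<\alpha<\tfrac12,
\]
and $t$ is large. Constants may depend on $\xi$ and $q_0$, but not on $t$ or $y$. The limits of the solution will be
\begin{equation}\label{limits}
\big(q^\infty_+(\xi),q^\infty_-(\xi)\big)=
\begin{cases}
\big(A\delta^2(\xi,0),\,0\big),&\xi\in\Xi_0,\\[1mm]
\big(0,\,-4\xi^2/\big(A\,\overline{\delta^2(\xi,0)}\big)\big),&\xi\in\Xi_1 .
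\end{cases}
\end{equation}
Nonzero limits for $x<0$ were first found, for shifted steps, in \cite{RSf}.

\subsection{The truncated datum}

\begin{proposition}\label{p3}
For large $t$, the basic problem for $q_0^L$ has a solution $m^0$ with the following properties.
\begin{enumerate}[(i)]
\item For $|k|\ge\xi/4$ we have $m^0=(I+R/k)\,\varpi(\rho)^{\sigma_3}B(k)$, where $\rho=|k+\xi|+t^{-1/2}$. The matrices $R$ and $B(k)$ are bounded, and $R^2=0$. The positive function $\varpi$ satisfies $\varpi(1)^{\pm1}\le C$ and $\varpi(\rho)/\varpi(\rho')\le C\max(\rho/\rho',\rho'/\rho)^\alpha$.
\item For $|k|\le\xi/2$ we have $m^0=G(I+\phi_A\sigma_+)$, where $G$ is analytic, $\det G=1$, and $G,G'$ are bounded. If $n=0$, then $G_{11}(0)\to\delta(\xi,0)$.
\item Outside a fixed disc, $m^0-I=O(|k|^{-3/4})$. On each $\ell_y$, outside this disc, $(m^0_{jj})^2-1$ is the sum of a function bounded in $\mathbb A$ and a function bounded in $L^1$.
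\item $q^L(\pm x,t)\to q_\pm^\infty(\xi)$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The scalar factor.} Choose $\vartheta\in(0,\frac12)$ so that $a_1,a_2$ have no zeros in the cones $|\Re k+\xi|\le2\vartheta|\Im k|$. For large $L$, the function $g^L$ is analytic in these cones, is $O(1/k)$, and tends to $g$ uniformly. Turning the two halves of the contour in \eqref{delta} away from $k$, we can arrange $|s-k|\ge C^{-1}(|s+\xi|+|k+\xi|)$. It follows that $\delta^L=1+O(|k|^{-3/4})$ at infinity, that $\delta^L(\xi,0)\to\delta(\xi,0)$, and that
\begin{equation}\label{logder}
(k+\xi)\,\partial_k\ln\delta^L=\frac{k+\xi}{2\pi i}\int\frac{g^L(s)\,ds}{(s-k)^2}
\end{equation}
is bounded. If $g^L$ is replaced on each half by the limit of $g$ at $-\xi$, the right side equals $i\nu$. So \eqref{logder} tends to $i\nu$ as $k\to-\xi$ and $L\to\infty$.

The rays $|\Re k+\xi|=\vartheta|\Im k|$ bound a right, a top, a left and a bottom sector. In the right and left sectors put $\fd=\delta^L\cdot(k/(k+\xi))^n$. In the other two, let $\fd$ be the continuation from the right. It exists because $\delta^L$ has the jumps $a^L_1$ and $1/a^L_2$. By Cauchy's estimate for $g^L$, the continuation has the properties just listed.

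Let $z=\sqrt{8t}(k+\xi)$, $d=\fd|_{z=1}$ and $\varpi(\rho)=|\fd(-\xi+i\rho)|$. Integrating \eqref{logder} gives the inequalities for $\varpi$ in (i). It also shows that $\fd/d\to z^{i\nu_n}$ locally uniformly in the right, top and bottom sectors, that $|\fd|$ is comparable to $\varpi(|k+\xi|)$ for $|k|\ge\xi/4$, and that
\begin{equation}\label{dbound}
|d|^{\pm1}\le Ct^{\alpha/2},\qquad |\fd/d|^{\pm1}\le C|z|^\alpha\quad(|z|\ge1,\ |k|\ge\xi/4).
\end{equation}

\emph{The problem on the cross.} In the right, top, left and bottom sectors, respectively, let $F(y,k)$ be
\[
\Psi_2^L,\qquad F_+^L\diag(1/a_1^L,1),\qquad\Psi_1^L,\qquad F_-^L\diag(1,1/a_2^L).
\]
Put $\Pi(z)=F(0,k)e^{iz^2\sigma_3/4}(\fd/d)^{-\sigma_3}$. Its jumps on the rays are triangular with unit diagonal. With $J=(\fd/d)^{-2}e^{iz^2/2}$ taken from the top or bottom sector, their off-diagonal entries in the four quadrants are, up to sign,
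\[
(b^L/a_1^L)J,\qquad b^{L*}a_1^LJ^{-1},\qquad b^La_2^LJ,\qquad (b^{L*}/a_2^L)J^{-1}.
\]
Proposition \ref{p1}(i) at $y=\pm L$ gives $|b^L|+|b^{L*}|\le Ce^{2L|\Im k|}\le Ce^{|z|}$ on $K^\pm$. For example, the second component of $\Psi_1^{L(1)}(L,k)$ is $b^Le^{2ikL}$. So the four entries are $O(e^{-|z|^2/C})$ for $|z|\ge1$. By Proposition \ref{p1}(ii), $\Pi$ tends to a limit $\Pi_\infty$ locally uniformly in $z\ne0$.

The jumps of $\Pi_\infty$ are those of the parabolic cylinder problem with constants $r_1,r_2,\nu_n$. By \cite{I}, and by \cite{RS19} and \cite[Section 3.2]{RS} for complex $\nu_n$, there is an entire unimodular $\Phi_\infty$ such that
\[
X_\infty:=\Phi_\infty\Pi_\infty=I+\frac iz(\beta\sigma_+-\gamma\sigma_-)+O(z^{-2}),
\]
\begin{equation}\label{bg}
\beta=\frac{\sqrt{2\pi}\,e^{-\pi\nu_n/2-3\pi i/4}}{r_1\Gamma(-i\nu_n)},\qquad
\gamma=\frac{\sqrt{2\pi}\,e^{-\pi\nu_n/2-\pi i/4}}{r_2\Gamma(i\nu_n)}.
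\end{equation}
If $r_1r_2=0$, these constants are understood by continuity.

We seek $X\to I$ with the jumps of $\Pi$ and with $X\Pi^{-1}$ analytic in $|z|<1$. Consider the matrix equal to $XX_\infty^{-1}$ for $|z|>1$ and to $X\Pi^{-1}\Phi_\infty^{-1}$ for $|z|<1$. Its jumps are $I+o(1)$ on the unit circle and $I+o(1)e^{-|z|^2/C}$ on the rays outside it. They are analytic, so the contours may be shifted slightly. The small-norm theory gives a solution with $X\Pi^{-1}$ bounded in the disc and, uniformly for $|z|\ge1$,
\begin{equation}\label{X}
X=I+X_1/z+O(z^{-2}),\qquad X_1=i(\beta\sigma_+-\gamma\sigma_-)+o(1).
\end{equation}

\emph{The point $k=0$.} Let $\Delta=de^{2it\xi^2}$ and $\hat X=\Delta^{\sigma_3}X\Delta^{-\sigma_3}$. By \eqref{dbound}, $\hat X=I+O(t^{\alpha-1/2})$ for $|k|\le2\xi/3$. Put $\hat M=(I+R/k)\hat X$, and choose $R$ so that $G=\hat M\fd^{\sigma_3}N_+^{-1}$ is analytic at $0$.

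For $n=0$ this means that $\hat M^{(1)}$ is regular and $\operatorname{Res}_0\hat M^{(2)}=c_0\hat M^{(1)}(0)$, where $c_0=A\delta^L(\xi,0)^2/(2i)$. Let $\mathbf x=(x_1,x_2)^T$ and $\mathbf x'$ be the value and the derivative of $\hat X^{(1)}$ at $0$. The condition holds for
\begin{equation}\label{R}
R=\frac{c_0\,\mathbf x\,(-x_2,x_1)}{1-c_0\det(\mathbf x,\mathbf x')}=c_0\sigma_++o(1).
\end{equation}
For $n=1$ the function $\fd$ has a simple zero at $0$, and the columns exchange roles: $\operatorname{Res}_0\hat M^{(1)}=(\xi^2/c_0)\hat M^{(2)}(0)$. The same computation gives $R=(\xi^2/c_0)\sigma_-+o(1)$.

\emph{Conclusion.} Define
\begin{equation}\label{m0}
m^0=\hat M\,\fd^{\sigma_3}u^{\sigma_3/2}F(Y,k)^{-1}u^{-\sigma_3/2}.
\end{equation}
Near $0$ we have $F(Y,k)=N_+$, and (ii) follows by the maximum principle. Since $T^L(y,k)=F(y,k)e^{-iky\sigma_3}F(0,k)^{-1}$, the matrix $m^0$ has the form \eqref{m} with $\Phi=(I+R/k)\Delta^{\sigma_3}X\Pi^{-1}$. This $\Phi$ has no jumps and is bounded near $0$, so it is entire.

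For $|k|\ge\xi/4$ the matrix $F(Y,k)$ is bounded by Proposition \ref{p1}. Indeed, in the side sectors either $F=N_\pm$ or $|z|\le C$. For $|z|\ge1$, \eqref{dbound} and \eqref{X} give $\fd^{-\sigma_3}\hat X\fd^{\sigma_3}=I+O(|z|^{2\alpha-1})$. For $|z|\le1$ the matrix $\Delta^{-\sigma_3}\hat X\fd^{\sigma_3}$ is bounded, because $X\Pi^{-1}$ is. This proves (i).

The first claim of (iii) is immediate from \eqref{m0}. On $\ell_y$ we have $m_{11}^0=\hat M_{11}\fd F_{22}(y,k)+O(k^{-2})$. In each sector the first term continues analytically to a slightly wider sector, where it is $1+O(|k|^{-3/4})$. By Cauchy's estimate, its square minus $1$ is bounded in the Sobolev space $H^1$ on each of the boundedly many pieces of $\ell_y$. Smoothing the jumps costs a term bounded in $L^1$, and $H^1\subset\mathbb A$. The entry $m^0_{22}$ is treated in the same way.

Finally, by \eqref{rec}, $q^L(x,t)$ and $\overline{q^L(-x,t)}$ are the $(12)$ and $(21)$ entries of
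\begin{equation}\label{qL}
2i\big(R+(8t)^{-1/2}\Delta^{\sigma_3}X_1\Delta^{-\sigma_3}\big).
\end{equation}
This gives (iv).
\end{proof}

\subsection{Restoring the tails}

Write
\[
q_0=q_0^L+p+w,\qquad p=(q_0-A)\mathbf 1_{y>L},\qquad w=q_0\mathbf 1_{y<-L},\qquad v=\tilde w .
\]
To measure the concentration of $v$ near $x$, put $j_0=\lfloor x/\sqrt t\rfloor$, $\mu_j=\sqrt t\int_{j\sqrt t}^{(j+1)\sqrt t}|v|\,dy$, and
\[
\cM_1=\sup_{h\ge0}\frac1{1+h}\sum_{|j-j_0|\le h}\mu_j,\qquad
\cM_2=\Big\|\Big(\frac{\mu_j}{1+|j-j_0|}\Big)_j\Big\|_{\ell^{4/3}}.
\]
The size of the tails at $(x,t)$ is
\begin{equation}\label{eps}
\ve=\cS_xp+\cS_{-x}p+\|p\|_2+\|w\|_1+\|w\|_2+\cM_1+\cM_2 .
\end{equation}

\begin{proposition}\label{p4}
There are $\ve_0,t_0,C>0$ such that, if $t\ge t_0$ and $\ve\le\ve_0$, the limits \eqref{def} exist and
\[
|q(\pm x,t)-q^L(\pm x,t)|\le C\ve .
\]
If \eqref{ivp} has a strong solution on $[0,t]$, it equals these limits for almost every $\xi$ for which the two conditions hold.
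\end{proposition}

\begin{proof}
We build an approximate solution $P$ of \eqref{dbar} and put $m=EP$. Then $E$ must satisfy
\begin{equation}\label{E}
DE=EV,\qquad V=(PW-DP)P^{-1}.
\end{equation}
We will factor $V=Z\,\cU\adj Z$, where $\cU$ is small and $Z$ is a matrix weight for which the operators $C_y$ are bounded. All functions differentiated below belong to $H^1_{\rm loc}$, so the product rule applies. Let $O=\{|k|<\xi/4\}$, and let $W^0$ be the coefficient in \eqref{dbar} for $q_0^L$.

\medskip
\emph{Step 1: the exterior of $O$.} Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. On the whole plane define
\[
\cN=I+\chi(Y)\phi_p\,\sigma_+-\chi(-Y)\,\cC[\tilde p\bar u]\,\sigma_-,\qquad
\Theta=\cC[W-W^0]-(\cN-I),\qquad V^\infty=D\Theta .
\]
By Proposition \ref{p2}, $\cN-I$ and $\Theta$ are $O(\ve)$ in $\cH\cap L^\infty$. The matrix $V^\infty$ is off-diagonal, with
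\[
V_{12}^\infty=wu+\chi'(Y)\phi_p,\qquad V^\infty_{21}=-v\bar u+\chi'(-Y)\,\cC[\tilde p\bar u].
\]
So $\int\|V^\infty\|_{\infty,y}dy\le C\ve$. Outside $O$ take $P=m^0\cN$ and $Z=m^0$. Then $\cU=V^\infty+\cN W\cN^{-1}-W$. With $\varphi$ denoting the nontrivial entry of $\cN-I$,
\begin{equation}\label{Uout}
\cU-V^\infty=\begin{cases}
-\tilde q_0\bar u\,(\varphi\sigma_3-\varphi^2\sigma_+),&Y>0,\\
-q_0u\,(\varphi\sigma_3+\varphi^2\sigma_-),&Y<0.
\end{cases}
\end{equation}
Only the integrable half of $q_0$ occurs here. Hence the $L^2\cap L^\infty$ norm of \eqref{Uout} on $\ell_y$ has integral $O(\ve)$ with respect to $y$.

\medskip
\emph{Step 2: the disc $O$.} Here $|Y-x|<x/4$. Put
\[
\lambda=|k|+t^{-1/2},\qquad\kappa=|\Re k|+t^{-1/2},\qquad\omega^2=\frac\kappa\lambda+\lambda,
\qquad |X|_\lambda=|\lambda^{\sigma_3/2}X\lambda^{-\sigma_3/2}| .
\]
On the $j$th interval of length $\sqrt t$, $\kappa$ is comparable to $(1+|j-j_0|)/\sqrt t$. Summing over dyadic ranges of $\kappa$ gives
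\begin{equation}\label{half}
\int_{|y-x|<x/4}|v|\,\kappa^{-1/2}dy\le C\cM_1 .
\end{equation}
Let $\phi=\phi_A+\phi_p$. Removing the right factor $I+\phi\sigma_+$ from $m$ changes $W$ into
\[
\hat W=-v\bar u\begin{pmatrix}\phi&-\phi^2\\1&-\phi\end{pmatrix},\qquad|\hat W|_\lambda\le C|v|/\lambda .
\]
Estimating $\hat W$ directly would lead to $\int|v|\kappa^{-1}dy$ and lose a factor $\ln t$. We therefore remove its main part.

Let $v^\sharp=v\mathbf 1_{\sqrt t<|y-x|<x/4}$ and
\[
Z_0=\begin{pmatrix}c&c\\0&1\end{pmatrix},\qquad W^\sharp=cv^\sharp(\sigma_3+u\sigma_+-\bar u\sigma_-).
\]
Multiplication shows that $Z_0W^\sharp Z_0^{-1}$ is the matrix $\hat W$ with $v^\sharp,\phi_A$ in place of $v,\phi$. Hence
\begin{equation}\label{Wdiff}
|\hat W-Z_0W^\sharp Z_0^{-1}|_\lambda\le C\big(\ve|v|+|v-v^\sharp|/\lambda\big).
\end{equation}
Define
\[
\Lambda=-c\int_x^Yv^\sharp dy,\qquad
\psi=\cC\big[cv^\sharp(e^{2\Lambda}u\sigma_+-e^{-2\Lambda}\bar u\sigma_-)\big],\qquad
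H=(I+\psi)e^{\Lambda\sigma_3}.
\]
Since $D\Lambda=cv^\sharp$,
\begin{equation}\label{defect}
HW^\sharp-DH=cv^\sharp\,\psi\,e^{\Lambda\sigma_3}(u\sigma_+-\bar u\sigma_-).
\end{equation}
On a vertical line, $\|1/k\|_{\mathbb A}=1/|\Re k|$. So $\|\Lambda\|_{\mathbb A}\le C\cM_1$, and $\|ce^{\pm2\Lambda}\|_{\mathbb A}\le C/\kappa$ on the support of $v^\sharp$. If $y$ lies in the $j$th interval, Proposition \ref{p2}(i) gives
\[
\|\psi\|_{\infty,y}\le C\sum_{j'}\frac{\mu_{j'}}{(1+|j'-j_0|)(1+|j-j'|)} .
\]
The sequence $(1+|j|)^{-1}$ belongs to $\ell^2\subset\ell^4$. The inequalities of H\"older and Young yield
\begin{equation}\label{psi}
|\psi|\le C\cM_2,\qquad\int\frac{|v|}\kappa\|\psi\|_{\infty,y}\,dy\le C\cM_2^2 .
\end{equation}

Thus $H=I+O(\ve)$. Moreover, $H$ is analytic for $|\Re k|<1/(4\sqrt t)$, so the Schwarz lemma gives $|H(0)^{-1}H-I|\le C\ve|k|/\lambda$. Fix $\eta\in C_0^\infty(O)$ equal to $1$ for $|k|\le\xi/8$, and put
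\[
\Omega=I+\eta\,Z_0\big(H(0)^{-1}H-I\big)Z_0^{-1}.
\]
This matrix is analytic near $0$. Since $|Z_0XZ_0^{-1}|_\lambda\le C|X|\lambda/|k|$, we have $|\Omega-I|_\lambda\le C\ve$. In $O$ take
\[
P=G\,\Omega\,(I+\phi\sigma_+),\qquad Z=\omega\,G\lambda^{-\sigma_3/2}.
\]
Near $\partial O$ this $P$ equals $m^0\cN$. We obtain
\[
\cU=\omega^{-2}\lambda^{\sigma_3/2}(\Omega\hat W-D\Omega)\Omega^{-1}\lambda^{-\sigma_3/2}.
\]
Where $\eta=1$, use \eqref{Wdiff}, \eqref{defect} and $\omega^{-2}\le\min(\lambda/\kappa,\kappa^{-1/2})$. Elsewhere $\lambda$ and $\omega$ are comparable to $1$, and $|D\eta|\le C/t$. In both cases
\[
|\cU|\le C\Big(\frac{|v|}{\kappa^{1/2}}+\frac{|v-v^\sharp|+|v||\psi|}\kappa+\frac\ve t\Big).
\]
By \eqref{half}, \eqref{psi} and Step 1,
\begin{equation}\label{U}
\int_{\mathbb R}\|\cU\|_{\infty,y}\,dy\le C\ve .
\end{equation}

\medskip
\emph{Step 3: solution of \eqref{E}.} Let $\omega_j$ be the supremum of $\omega$ on the part of $\ell_y\cap\{|k|\le\xi/2\}$ where $2^j\le\lambda<2^{j+1}$. Since $\kappa\le\lambda\le C$ there, $\sum_j\omega_j^2\le C$. Together with Proposition \ref{p3}, this gives $\|Z-I\|_\cH\le C$. We claim that
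\begin{equation}\label{weighted}
\|C_{y'}[f\adj Z]\,Z\|_{2,y}\le C\|f\|_{2,y'}\qquad\text{for all }y\ne y'.
\end{equation}

Let $\mathbf 1_j$ be the indicator of $2^j\le|k-k_*|+t^{-1/2}<2^{j+1}$, where $k_*$ is $0$ or $-\xi$. Then
\begin{equation}\label{dyadic}
\|\mathbf 1_jC_{y'}\mathbf 1_{j'}\|_{L^2(\ell_{y'})\to L^2(\ell_y)}\le C2^{-|j-j'|/2}.
\end{equation}
For $|j-j'|\ge2$ this follows from the Hilbert--Schmidt norm, and otherwise from $\|C_{y'}\|\le1$.

The kernel in \eqref{weighted} is $\adj Z(s)Z(k)/(s-k)$. Cut both lines by the circles of radii $\xi/4$ and $\xi/2$ about $0$. Each resulting block falls into one of three cases.
\begin{itemize}
\item Both $|s|,|k|\ge\xi/4$. Use Proposition \ref{p3}(i) and $(I-R/s)(I+R/k)=I+R(s-k)/(sk)$. The term with $R$ gives a kernel of bounded Hilbert--Schmidt norm. Up to bounded factors, the rest consists of Cauchy kernels multiplied by ratios of values of $\varpi$. By \eqref{dyadic}, their dyadic blocks have norms $O(2^{-(1/2-\alpha)|j-j'|})$.
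\item Both $|s|,|k|\le\xi/2$. Here $Z=\omega G\lambda^{-\sigma_3/2}$ up to a bounded right factor, and $G(s)^{-1}G(k)=I+O(|s-k|)$. The remainder again has bounded Hilbert--Schmidt norm. The rest consists of Cauchy kernels multiplied by $\omega(s)\omega(k)(\lambda(k)/\lambda(s))^{\pm1/2}$. Their dyadic blocks have norms $O(\omega_j\omega_{j'})$, the two factors referring to the two lines.
\item One point lies in $O$ and the other has modulus greater than $\xi/2$. Then the kernel has bounded Hilbert--Schmidt norm, because $\|Z-I\|_\cH\le C$.
\end{itemize}
In the first two cases the matrix of block norms is bounded on $\ell^2$. This proves \eqref{weighted}.

Let $V^1=V-V^\infty$. Then
\[
V^1(\adj Z)^{-1}=\begin{cases}
m^0(\cU-V^\infty)+[m^0-I,V^\infty]&\text{outside }O,\\
Z\,\cU+\omega^{-2}v\bar u\,\sigma_-Z&\text{in }O,
\end{cases}
\]
and $Z^{-1}V^1$ has an analogous form. Steps 1 and 2 give
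\begin{equation}\label{source}
\big\|\,|\Theta|\,|Z|\,\big\|_\cH+\int\Big(\|V^1(\adj Z)^{-1}\|_{2,y}+\|Z^{-1}V^1\|_{2,y}\Big)dy\le C\ve .
\end{equation}
By \eqref{U}, \eqref{weighted} and \eqref{source}, for small $\ve_0$ the equation
\begin{equation}\label{f}
f=\Theta Z+\cC[V^1]Z+\cC[f\,\cU\adj Z]\,Z
\end{equation}
is solved in $\cH$ by iteration, with $\|f\|_\cH\le C\ve$. Then $E=I+fZ^{-1}$ satisfies \eqref{E}. For fixed $t$, the matrices $Z^{\pm1}$ and $P$ are bounded and $P-I\in\cH$. So $m=EP\in I+\cH$ solves \eqref{dbar}.

\medskip
\emph{Step 4: reconstruction.} Suppose first that $p$ and $w$ have compact support. Then $V$ vanishes outside a vertical strip. From \eqref{E},
\[
D(E_{12}-E_{11}\Theta_{12})=\Upsilon:=V^1_{12}+(fZ^{-1}V^1)_{12}-\big(V^1+f\,\cU\adj Z\big)_{11}\Theta_{12}.
\]
The function $E_{12}-E_{11}\Theta_{12}-\cC\Upsilon$ is entire and belongs to $\cH$, so it vanishes. By \eqref{U}, \eqref{source} and the Cauchy--Schwarz inequality,
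\[
\int\|\Upsilon-V^1_{12}\|_{1,y}\,dy\le C\ve^2 .
\]
In $O$, the $L^1(\ell_y)$ norm of $V^1$ has integral $O(\ve)$. Outside $O$,
\[
V^1_{12}=\big((m^0_{11})^2-1\big)V^\infty_{12}-(m^0_{12})^2V^\infty_{21}
+\big(m^0(\cU-V^\infty)(m^0)^{-1}\big)_{12}.
\]
By \eqref{Uout}, every term here except $wu((m^0_{11})^2-1)$ contains two factors that are square integrable on $\ell_y$, and its $L^1(\ell_y)$ norm has integral $O(\ve)$. The exceptional term is covered by Propositions \ref{p3}(iii) and \ref{p2}(i), and contributes $O(\|w\|_1)$. Letting $k\to-\infty$, we get
\begin{equation}\label{formula}
q(x,t)=q^L(x,t)+\big(e^{it\partial^2}(p+w)\big)(x)-\frac1\pi\int dy\int_{\ell_y}\Upsilon\,dk=q^L(x,t)+O(\ve).
\end{equation}
Exchanging the indices $1,2$ and letting $k\to+\infty$ gives the result for $q(-x,t)$.

\medskip
\emph{Step 5: passage to the limit.} Fix $x$, $t$, $m^0$, $Z$ and the matrix $\Omega$ built from the given $v$. Replace $p,w$ by bounded compactly supported functions $p_l,w_l$, supported in $y\ge L$ and $y\le L$ respectively, such that
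\begin{equation}\label{approx}
\cS_x(p_l-p)+\cS_{-x}(p_l-p)+\|p_l-p\|_2+\|w_l-w\|_1+\|w_l-w\|_2\to0 .
\end{equation}
The formulas for $\Theta$, $\cU$ and $V^1$ remain valid. They are polynomial in the data and in the functions of Proposition \ref{p2}(ii), so these matrices converge in the norms used above. Hence \eqref{f} is solvable for large $l$, its solutions converge in $\cH$, and the middle expression in \eqref{formula} converges. The limit does not depend on the sequence. The truncations $q_0^{L'}$ satisfy \eqref{approx}, which proves the first assertion.

For the second, subtract a smooth step from $q$. The nonlinearity is then locally Lipschitz from $C_tL^2\cap L^4_tL^\infty$ to $L^1_tL^2$. The standard Strichartz argument \cite{Ts} gives uniqueness, continuous dependence in $L^2$ on $[0,t]$, and persistence of the Schwartz class. Choose smooth compact perturbations converging to $q_0$ in $L^2(\mathbb R)\cap L^1(-\infty,L)$. For large $l$ their solutions exist on $[0,t]$ and are given by \eqref{rec}. Along a subsequence they converge to the strong solution for almost every $x$, and by the Carleson--Hunt theorem \eqref{approx} holds for almost every $x$.
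\end{proof}

\subsection{The main result}

\begin{theorem}\label{th1}
Let $q_0$ satisfy \eqref{class}, let $q$ be given by \eqref{def}, and let $q_\pm^\infty$ be given by \eqref{limits}.
\begin{enumerate}[(i)]
\item As $t\to\infty$,
\begin{equation}\label{main}
q(\pm4\xi t,t)\to q_\pm^\infty(\xi)
\end{equation}
in measure on bounded subsets of $\Xi_0\cup\Xi_1$. In particular, the measure of the part of such a set where $q$ is undefined tends to zero.
\item Suppose also that $q_0-A\in L^1(0,\infty)$ and
\begin{equation}\label{loc}
\sqrt y\int_y^{y+\sqrt y}|q_0(-s)|\,ds\to0,\qquad y\to\infty .
\end{equation}
Then \eqref{main} holds uniformly on compact subsets of $\Xi_0\cup\Xi_1$.
\item Suppose that $|y|^\varsigma(q_0-q_{0A})\in L^1\cap L^2$ with $1\le\varsigma\le2$. Then, for $x=4\xi t$ and uniformly on compact subsets of $\Xi_0$,
\begin{align*}
q(x,t)&=A\delta^2(\xi,0)+2iB_++\frac{iA^2\delta^4(\xi,0)}{2\xi^2}B_-\\
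&\qquad+O\big(t^{-1+|\Im\nu|}\ln t+t^{-1-2\Im\nu}\big)+o(t^{-\varsigma/2}),\\
\overline{q(-x,t)}&=2iB_-+O\big(t^{-1-\Im\nu}\ln t+t^{-1-2\Im\nu}\big)+o(t^{-\varsigma/2}).
\end{align*}
Here $\beta,\gamma$ are given by \eqref{bg}, $\delta_*=\lim_{\rho\downarrow0}\rho^{-i\nu}\delta(\xi,-\xi+\rho)$, and
\[
B_+=i\beta\delta_*^2e^{4it\xi^2}(8t)^{-\frac12-i\nu},\qquad
B_-=-i\gamma\delta_*^{-2}e^{-4it\xi^2}(8t)^{-\frac12+i\nu}.
\]
\end{enumerate}
If \eqref{ivp} has a global strong solution, these statements hold for it, after a change on a null set of $x$ for each $t$.
\end{theorem}

\begin{remark}
For $\varsigma=2$ the errors in (iii) are within the bounds $R_1,R_2,R_3$ of \cite[Theorem 1]{RS}. By Remark \ref{rXi}, that theorem is therefore a special case. Condition \eqref{loc} holds if $q_0(x)=o(1/|x|)$ as $x\to-\infty$, or if $|x|^{1/2}q_0\in L^1(-\infty,0)$.
\end{remark}

\begin{remark}
We prove nothing about rays outside $\Xi_0\cup\Xi_1$ or about the limit $\xi\to0$. In the full class \eqref{class} we obtain only the limits \eqref{main}, and we do not claim that the weights in (iii) are optimal.
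\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) It suffices to show that $\ve\to0$ in measure with respect to $\xi$. Indeed, every sequence of times tending to infinity then has a subsequence along which $\ve\to0$ almost everywhere, and Propositions \ref{p3} and \ref{p4} apply on each of those rays.

The three norms in \eqref{eps} tend to zero. The Carleson--Hunt theorem, applied to $p(y)e^{iy^2/4t}$, bounds the $L^2(d\xi)$ norms of $\cS_{\pm4\xi t}\,p$ by $C\|p\|_2$. It remains to prove that, for every $a>0$,
\begin{equation}\label{weak}
\operatorname{meas}\{\xi:\ \max(\cM_1,\cM_2)>a\}\le C\|w\|_1/a .
\end{equation}
Each value of $j_0$ corresponds to a $\xi$-interval of length $1/(4\sqrt t)$, and $\mu:=\sum\mu_j=\sqrt t\,\|w\|_1$. So we must show that at most $C\mu/a$ values of $j_0$ occur in \eqref{weak}.

For $\cM_1$ this is the Hardy--Littlewood inequality. For $\cM_2$, discard those $j_0$ for which $1+|j-j_0|\le\mu_j/a$ for some $j$. There are at most $2\mu/a$ of them. Summing over the others,
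\[
\sum_{j_0}\cM_2^{4/3}\le C\sum_j\mu_j^{4/3}(\mu_j/a)^{-1/3}=Ca^{1/3}\mu .
\]
Chebyshev's inequality completes the proof of \eqref{weak}.

(ii) If $q_0-q_{0A}\in L^1$, all estimates in Propositions \ref{p1}, \ref{p3} and \ref{p4} are locally uniform in $\xi$. We have $\cS_{\pm x}p\le\|p\|_1$. Splitting the sums at $j_0/2$ gives
\begin{equation}\label{Mpoint}
\cM_1+\cM_2\le C\Big(\|w\|_1+\sup_{j\ge j_0/2}\mu_j\Big),
\end{equation}
and the supremum tends to zero by \eqref{loc}.

(iii) Now the supremum in \eqref{Mpoint} is $o(t^{1/2-\varsigma})$, so $\ve=o(t^{-\varsigma/2})$. It remains to expand \eqref{qL}. By Proposition \ref{p1}(iii), $\delta^L(\xi,0)-\delta(\xi,0)=o(t^{-\varsigma/2})$, and \eqref{logder} equals $i\nu+O(L^{-1}+\rho|\ln\rho|)$ for small $\rho=|k+\xi|$. The same holds for $\delta$ without the term $L^{-1}$, and $\ln\delta^L-\ln\delta=O(L^{-1}\ln t)$ at $z=1$. Hence $\delta_*$ exists and
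\[
d=\delta_*(8t)^{-i\nu/2}\big(1+O(t^{-1/2}\ln t)\big),\qquad
\fd/d=z^{i\nu}\big(1+O(|z|t^{-1/2}\ln t)\big)
\]
for $1\le|z|\le t^{1/4}$ in the right, top and bottom sectors. Together with the bound for $\partial_k\Psi_j^L$, this shows that each $o(1)$ in the derivation of \eqref{X} is $O(t^{-1/2}\ln t)$.

Put $e_1=t^{-1}\ln t$ and $e_2=t^{-1-\Im\nu}\ln t$. In \eqref{R} we then have
\[
x_1=1+O(e_1),\qquad x_2=B_-/\xi+O(e_2),\qquad\det(\mathbf x,\mathbf x')=-B_-/\xi^2+O(e_2).
\]
So $R_{12}=c_0-c_0^2B_-/\xi^2+O(e_1+e_2+t^{-1-2\Im\nu})$ and $R_{21}=O(t^{-1-2\Im\nu})$. Substitution in \eqref{qL} gives both formulas.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{th2}
In each of the following cases there is a bounded $q_0$ such that, for all $\xi\in[1,2]$, the conclusions of Proposition \ref{p1}(i), (ii) hold and $\xi\in\Xi_0$, but \eqref{main} with the upper sign fails as stated.
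\begin{enumerate}[(i)]
\item $q_0=A$ for $x>0$, $q_0\in L^1(-\infty,0)$, $q_0(x)=O(1/|x|)$ as $x\to-\infty$, and \eqref{main} fails for every $\xi\in[1,2]$.
\item $q_0=A$ for $x>0$, $q_0(x)=O(1/|x|)$ as $x\to-\infty$, and \eqref{main} fails in measure on $[1,2]$.
\item $q_0=0$ for $x<0$, $q_0(x)-A=O(\sqrt{\ln x/x})$ as $x\to\infty$, and \eqref{main} fails in measure on $[1,2]$.
\end{enumerate}
\end{theorem}

Thus neither exponent in \eqref{class} can be increased, and in \eqref{loc} convergence to zero cannot be replaced by boundedness. The examples concern the solution \eqref{def}, which exists at the points where the failure is exhibited. We do not claim that it is free of singularities elsewhere. For (i) and (ii) we need the effect of the left tail to first order.

\begin{proposition}\label{p5}
Let $\xi\in\Xi_0$, $p=0$ and $v=\frac atv_1+v_2$, with $a>0$ small. Suppose that $|v_1|\le1$, that $v_1=0$ for $|y-x|>\tau t$ with $\tau\le\xi/2$, and that $v_1$ is constant for $|y-x|\le4h\sqrt t$. Suppose also that the quantity \eqref{eps} formed with $v_2$ alone tends to zero. Then, as $t\to\infty$,
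\[
q(x,t)=A\delta^2(\xi,0)\big(1+2iAa\,v_1(x)\big)+O\big(a(a+\tau^{1/2}+h^{-1})\big)+o(1).
\]
\end{proposition}

\begin{proof}
We have $\ve\le Ca+o(1)$. The proof of Proposition \ref{p4} does not use the relation $v=\tilde w$, so it applies to $(\zeta w,\zeta v)$ with complex $\zeta$. It produces a function of $\zeta$ that is analytic and bounded for $|\zeta|\ve\le\ve_0$. Hence $q-q^L$ equals its derivative at $\zeta=0$ plus $O(\ve^2)$. This derivative is linear in $(w,v)$ and is $O(\ve)$, so $v_2$ contributes $o(1)$.

For fixed $t$ and very small $\zeta$, uniqueness allows us to take $\Omega=I$. By \eqref{formula}, the contribution of $v_1$ to the derivative is therefore
\[
O(a\tau)-\frac a{\pi t}\int v_1(y)\int_{\ell_y}\bar u\,(m^0_{12})^2dk\,dy .
\]
By Proposition \ref{p3}, $\|(m_{12}^0)^2-G_{11}(0)^2\phi_A^2\|_{1,y}\le C\kappa^{-1/2}$ on the support of $v_1$. Up to $O(a\tau^{1/2})$, we are left with
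\[
\frac{iA^2a}{\pi}\,G_{11}(0)^2\iint v_1(Y)\,\frac{u-2+\bar u}{k^2}\,d\Im k\,d\Re k .
\]
The disc $|k|<h/\sqrt t$ contributes zero by rotational symmetry. Outside it, the terms with $u^{\pm1}$ contribute $O(1/h)$, by van der Corput's lemma on each vertical line. The integral of $k^{-2}$ vanishes on every vertical line that misses the disc. Over the exterior parts of the remaining lines it totals $-\pi$. So the double integral is $2\pi v_1(x)+O(1/h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For the pure step, $a_1=1+A^2/(4k^2)$, $a_2=1$ and $\Im\nu=0$. In each example the bound in Proposition \ref{p1}(i) will be independent of the parameters, and $a_1,a_2$ will be as close as we wish to these functions, uniformly on the cones. Then $[1,2]\subset\Xi_0$.

The constants $C$ and $\ve_0$ in Propositions \ref{p3}--\ref{p5} are then also independent of the parameters, although $t_0$ is not. Indeed, we may take $\alpha=1/4$ and a fixed $\vartheta$. The bound in Proposition \ref{p1}(ii) follows from (i) at $k=-\xi$ by Gronwall's inequality. The norm $\|q_0\|_{L^1(-\infty,0)}$ enters only through \eqref{Uout}, which vanishes in all three examples.

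We can therefore fix small $a,\tau$ and large $h$ so that, whenever $|v_1(x)|\ge1/8$, the $O$-term in Proposition \ref{p5} is at most half of the term linear in $a$. The sequences below start with a large term and increase very rapidly.

\medskip
(i) For $y>0$ let
\[
\tilde q_0(y)=\sum_l\frac a{y_l}\mathbf 1_{|y-y_l|\le2h\sqrt{y_l}} .
\]
Its $L^1$ norm is as small as we wish. For $\xi\in[1,2]$ take $t=y_l/(4\xi)$. The earlier terms of the sum are supported in $[0,L]$, and the later ones form an allowed $v_2$. Proposition \ref{p5} applies with $v_1(x)=1/(4\xi)$. So $q(4\xi t,t)$ stays away from $A\delta^2(\xi,0)$ along these times.

\medskip
(ii) For $y>0$ let $\tilde q_0=\sum_lv^{(l)}$. Here $v^{(l)}$ takes the values $\pm a/t_l$ alternately on $2\lfloor\tau t_l^{1/4}/2\rfloor$ consecutive intervals of length $t_l^{3/4}$ starting at $4t_l$, and vanishes elsewhere.

To obtain Proposition \ref{p1}(i), (ii), take $Q=c$ and make a second substitution, of Harris--Lutz type \cite{HL}, with the matrix
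\[
I-c\,\sigma_3\int_y^\infty\tilde q^L_0\,ds+\frac{\tilde q^L_0}{2ik}(c^2\sigma_++\sigma_-).
\]
The new coefficient is a measure bounded by $C/|k|$ times
\[
|d\tilde q_0^L|+\Big(|\tilde q_0^L|^2+|\tilde q_0^L|\,\Big|\int_y^\infty\tilde q_0^L\,ds\Big|\Big)dy .
\]
This measure has total mass $O(t_1^{-1/4})$, and the coefficient converges in total variation as $L\to\infty$. So the Volterra argument applies as before.

Let $q^{[l]}$ correspond to the first $l$ terms of the sum. At $t=t_l$, Proposition \ref{p5} applies to $q^{[l]}$ with $v_1(x)=\pm1$ for all $\xi\in[1,1+\tau/4]$ outside a set of measure $O(t_l^{-1/4})$. It remains to control the later terms.

Fix $(x,t)$ and a compact perturbation for which $m$ and $q(x,t)$ exist. Add to $\tilde q_0$ the function $v^{(l)}$, or its restriction to an initial segment, and let $t_l\to\infty$. We claim that the basic problem stays solvable and that the change in $q(x,t)$ tends to zero, uniformly in the segment.

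In a far right half-plane, $m(I-\phi_A\sigma_+)-I$ is analytic and of Hardy class $H^2$. So it tends to zero in $L^2\cap\mathbb A$ on $\ell_y$ as $y\to\infty$. The far left half-plane is similar. Repeat Steps 3 and 4 with $P=m$, $Z=I$, $V^\infty$ equal to the change in $W$, and $\Theta=\cC V^\infty$. For large $t_l$ the operator in \eqref{f} has norm at most an absolute constant times $a\tau$. We have $\int\|V^1\|_{2,y}dy\to0$, and $\|\Theta\|_\cH\to0$ because $\|v^{(l)}\|_2\to0$. So the integral of $\Upsilon$ in \eqref{formula} tends to zero. The linear term tends to zero by van der Corput's lemma, since $\operatorname{Var}v^{(l)}\to0$. This proves the claim.

By the claim and Egorov's theorem, we can choose $t_{l'}$ inductively so that, for each $l<l'$, the $l'$th term changes $q(4\xi t_l,t_l)$ by less than $2^{-l'}$, outside a set of $\xi\in[1,2]$ of measure $2^{-l'}$. By the Borel--Cantelli lemma, for almost every $\xi\in[1,1+\tau/4]$ and all large $l$, the limit \eqref{def} exists at $(4\xi t_l,t_l)$ and stays away from $A\delta^2(\xi,0)$.

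\medskip
(iii) Let $y_l=e^{t_l}$, $t_{l+1}\ge9y_l^2$, and $q_0=q_{0A}+\sum_lp^{(l)}$, where
\[
p^{(l)}(y)=\Big(\frac{t_l}{y_l}\Big)^{1/2}\exp\Big(-\frac{iy^2}{4t_l}+\frac{iy^2}{y_l}\Big)\mathbf 1_{y_l/2<y<3y_l}.
\]
By van der Corput's lemma, all partial Fourier integrals of $p^{(l)}$ are $O(t_ly_l^{-1/2})$. So every $\xi$ is regular. The proof of Proposition \ref{p1}(i), (ii) uses no other decay of $q_0-A$, and it shows that $a_1,a_2$ are close to those of the step.

Take $t=t_l$, so that $p=\sum_{l'\ge l}p^{(l')}$. The same lemma gives $\cS_{\pm x}p^{(l)}\le C\sqrt t$, and $\cS_{\pm x}p^{(l')}\le C(t\,t_{l'}/y_{l'})^{1/2}$ for $l'>l$. Since $q_0=0$ for $y<0$, the matrix $V$ vanishes outside the strip $|Y|\le1$. So Steps 3--5 need smallness and convergence of $\phi_p$ and $\cC[\tilde p\bar u]$ only on this strip. There, \eqref{var} and integration by parts give
\[
|\phi_p|+|\cC[\tilde p\bar u]|\le C\sum_{l'\ge l}\frac1{y_{l'}/t+|\Im k|},
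\]
which tends to zero in $L^2\cap L^\infty$ on each line. Hence \eqref{formula} yields
\[
q(4\xi t_l,t_l)=A\delta^2(\xi,0)+\big(e^{it_l\partial^2}p^{(l)}\big)(4\xi t_l)+o(1).
\]
The second term has modulus
\[
(4\pi y_l)^{-1/2}\Big|\int_{y_l/2}^{3y_l}e^{iy^2/y_l-2i\xi y}dy\Big|,
\]
which tends to $1/2$ for every $\xi\in[1,2]$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM} M.~J. Ablowitz and Z.~H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, \emph{Phys. Rev. Lett.} 110 (2013), 064105.

\bibitem{BM} D. Bilman and P.~D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} 72 (2019), 1722--1805.

\bibitem{C} L. Carleson, On convergence and growth of partial sums of Fourier series, \emph{Acta Math.} 116 (1966), 135--157.

\bibitem{CF} M. Chen and E. Fan, Long-time asymptotic behavior of the nonlocal nonlinear Schr\"odinger equation with initial potential in weighted Sobolev space, arXiv:2101.03773.

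\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

\bibitem{HL} W.~A. Harris and D.~A. Lutz, On the asymptotic integration of linear differential systems, \emph{J. Math. Anal. Appl.} 48 (1974), 1--16.

\bibitem{H} R.~A. Hunt, On the convergence of Fourier series, in \emph{Orthogonal Expansions and their Continuous Analogues}, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{I} A.~R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, \emph{Soviet Math. Dokl.} 24 (1981), 452--456.

\bibitem{KT} C.~E. Kenig and P.~A. Tomas, Maximal operators defined by Fourier multipliers, \emph{Studia Math.} 68 (1980), 79--83.

\bibitem{LYF} G. Li, Y. Yang and E. Fan, Long time asymptotic behavior for the nonlocal nonlinear Schr\"odinger equation with weighted Sobolev initial data, arXiv:2110.05907.

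\bibitem{MM} K.~T.-R. McLaughlin and P.~D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int. Math. Res. Pap.} (2006), 48673.

\bibitem{RS19} Ya. Rybalko and D. Shepelsky, Long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation, \emph{J. Math. Phys.} 60 (2019), 031504.

\bibitem{RS} Ya. Rybalko and D. Shepelsky, Long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation with step-like initial data, arXiv:1906.08489.

\bibitem{RSf} Ya. Rybalko and D. Shepelsky, Long-time asymptotics for the integrable nonlocal focusing nonlinear Schr\"odinger equation for a family of step-like initial data, arXiv:1908.06415.

\bibitem{RSw} Ya. Rybalko and D. Shepelsky, Curved wedges in the long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation, arXiv:2004.05987.

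\bibitem{RSg} Ya. Rybalko and D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.

\bibitem{RST} Ya. Rybalko, D. Shepelsky and S.-F. Tian, The integrable nonlocal nonlinear Schr\"odinger equation with oscillatory boundary conditions: long-time asymptotics, arXiv:2502.03027.

\bibitem{Ta} H. Takaoka, On inverse scattering for the nonlocal nonlinear Schr\"odinger equation with slowly decaying data, arXiv:2607.11502.

\bibitem{Ts} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups, \emph{Funkcial. Ekvac.} 30 (1987), 115--125.

\bibitem{Z} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, \emph{Comm. Pure Appl. Math.} 42 (1989), 895--938.

\end{thebibliography}

\end{document}
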